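\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\N}{\mathbb N_0}

\begin{document}

\title{Arbitrarily many re-entrant localization transitions in the phase-shift quasiperiodic chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Li observed numerically that the Aubry-Andr\'e-Harper chain with a phase shift $\Delta$ between odd and even sites leaves the localized phase twice as the potential strength $\lambda$ grows. We prove that the number of such re-entrances is unbounded. For every $\Delta$ close to $3\pi/4$, it tends to infinity as the irrational frequency $\alpha$ approaches $1/8$. At $\Delta=3\pi/4$ we also locate the transitions. With $h=16\pi(\alpha-1/8)$, extended states return in windows at $\lambda^2=3-|h|(c_\pm+3k_0+2\sqrt{34}\,k_1)+o(h)$, where $c_\pm$ are constants and $k_0,k_1=0,1,2,\dots$. Between the windows, the Lyapunov exponent exceeds $1/16$ on the whole spectrum. Each window contains an interval of strengths with subcritical energies, and with absolutely continuous spectrum if $\alpha$ is Diophantine. The windows occur where a harmonic-oscillator level at real phase meets a second one at complex phase.
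\end{abstract}

\maketitle

\section{Introduction}

Anderson showed in 1958 that disorder can stop a quantum particle from spreading~\cite{Anderson}. In one dimension, uncorrelated disorder does so however weak it is~\cite{Abrahams}, and a localization transition requires a correlated potential.

The standard example is the Aubry-Andr\'e-Harper (AAH) chain, whose states all localize at one critical strength~\cite{Harper,AA,Jito}. Modified chains have mobility edges, and hence an intermediate phase in which extended and localized states coexist~\cite{GPD,Mosaic}. In special cases the edges can be computed from Avila's global theory~\cite{Avila}.

A stronger potential can also bring extended states back~\cite{Goblot}. Roy \emph{et al.} found a chain that localizes completely, returns to the intermediate phase and localizes again~\cite{Roy}. This is re-entrant localization (REL), and it can happen several times~\cite{Padhan}. Li and Li obtained multiple REL merely by shifting the phase of the AAH potential on the even sites~\cite{LiLi}. At the golden-mean frequency and phase shift $3\pi/4$, their finite-chain calculations show two returns. They related the effect to an approximate period of eight sites.

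Rigorous results are recent. Yildiz and Tanatar proved one return, in a chain of weakly coupled dimers designed so that the modulation of one band cancels~\cite{YT}. Wang \emph{et al.} certified three alternations between critical and localized behavior for a fixed fraction of the spectrum of a decorated chain, which has no extended states~\cite{Spacer}. Chang \emph{et al.} described REL in dimer chains as a crossing between a spectral edge and a resonance of an auxiliary chain at complex phase, and located the crossings numerically~\cite{Chang}. To our knowledge, no published work proves more than one return of extended states to a completely localized chain, or any return in the phase-shift model.

Here we prove that the phase-shift model has arbitrarily many returns, and we find their asymptotic positions. The hopping is uniform, and no formula for the mobility edge is available. We work near a rational frequency, as in the semiclassical theory of Harper's equation~\cite{Wilkinson}, the adiabatic theory of Fedotov and Klopp~\cite{FK}, and the commensurate approximants of Gon\c{c}alves \emph{et al.}~\cite{Goncalves}. The crossing picture of Ref.~\cite{Chang} is the closest precursor of our mechanism, which also resembles the quenching of spin tunneling by interference~\cite{Garg}. The new ingredients are a point where two harmonic wells appear at once, and a sign index that forces extended states at every crossing of their levels.

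Section~\ref{s:model} defines the model and its phases. Section~\ref{s:main} states and proves the main theorem. Section~\ref{s:other} treats other phase shifts and frequencies, and Sec.~\ref{s:end} concludes.

\section{The phase-shift quasiperiodic model}\label{s:model}

We study the Hamiltonian of Ref.~\cite{LiLi} on the infinite chain,
\begin{equation}
H=-\sum_j(c_j^\dagger c_{j+1}+\mathrm{H.c.})+\sum_jV_jc_j^\dagger c_j,\qquad
V_j=\lambda\cos\Big[2\pi\alpha j+\Delta\frac{1+(-1)^j}{2}+\theta\Big],
\end{equation}
with $\lambda>0$ and $\alpha$ irrational. Its spectrum $\Sigma$ does not depend on $\theta$. After the substitution $\psi_j\to(-1)^j\psi_j$, the eigenvalue equation is
\begin{equation}\label{eq:schr}
\begin{pmatrix}\psi_{j+1}\\ \psi_j\end{pmatrix}=T_j\begin{pmatrix}\psi_j\\ \psi_{j-1}\end{pmatrix},\qquad
T_j=\begin{pmatrix}E-V_j&-1\\1&0\end{pmatrix}.
\end{equation}
In terms of $z=\theta-\pi\alpha+\Delta/2$, the potential is $V_j(z)=\lambda\cos[z+2\pi\alpha(j+\frac12)+(-1)^j\Delta/2]$. Thus
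\begin{equation}\label{eq:sym}
V_{j+2}(z)=V_j(z+4\pi\alpha),\qquad V_{-1-j}(z)=V_j(-z),\qquad V_j(z+\pi)=-V_j(z).
\end{equation}
The first identity makes $T_1T_0$ an analytic cocycle over an irrational rotation. The last makes the problem symmetric under $E\to-E$.

The Lyapunov exponent per site at height $\epsilon$ is
\begin{equation}
\gamma(E,\epsilon)=\lim_{n\to\infty}\frac1n\int_0^{2\pi}\ln\|(T_{n-1}\cdots T_0)(x+i\epsilon)\|\,\frac{dx}{2\pi},
\end{equation}
and we write $\gamma(E)=\gamma(E,0)$. A height is \emph{hyperbolic} if the cocycle is uniformly hyperbolic on the line $\operatorname{Im}z=\epsilon$. A real energy is \emph{subcritical} if $\gamma(E,\epsilon)=0$ for all small $|\epsilon|$. We use three known results.

\begin{itemize}
\item[(F1)] The exponent is convex and piecewise affine in $\epsilon$, and it is even in $\epsilon$ for real $E$. Its right slope $\omega(E,\epsilon)$ lies in $\frac12\mathbb Z$ and is upper semicontinuous in $(E,\lambda)$. A height is hyperbolic exactly when $\gamma$ is positive and affine near it~\cite{Avila}.
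\item[(F2)] A height is hyperbolic exactly when Eq.~\eqref{eq:schr} has no nonzero bounded solution at any phase on that line~\cite{DFLY}. This condition is open. Where it holds, $\gamma$ and the two decaying directions depend continuously on the parameters, so $\omega$ is locally constant. For real $E$, height $0$ is hyperbolic exactly when $E\notin\Sigma$~\cite{Johnson}.
\item[(F3)] A subcritical cocycle is almost reducible~\cite{ARC}. At Diophantine frequency it is then conjugate to a constant rotation, provided its rotation number avoids a fixed Lebesgue-null set~\cite{Eliasson,AJ}. Here the rotation number is $-\mathcal N(E)$ modulo $1$, where $\mathcal N$ is the integrated density of states.
\end{itemize}
As $\epsilon\to\infty$, $\gamma(E,\epsilon)-\epsilon\to\ln(\lambda/2)$. Convexity then gives $\omega\le1$ and Herman's bound~\cite{Herman},
\begin{equation}\label{eq:herman}
\gamma(E,\epsilon)\ge\ln(\lambda/2)+\epsilon .
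\end{equation}

As in Ref.~\cite{YT}, we call the chain \emph{localized} if $\gamma(E)>0$ for all real $E$. It then has no absolutely continuous spectrum for any $\theta$~\cite{LastSimon}. Moreover, the half-infinite chain has pure point spectrum with exponentially decaying eigenfunctions, for almost every $\theta$ and almost every potential on its end site~\cite{Kotani}. The chain is \emph{intermediate} if $\Sigma$ contains both subcritical energies and energies with $\gamma(E)>0$. It has $N$ \emph{re-entrances} if there are strengths $\lambda_0<\lambda_1'<\lambda_1<\dots<\lambda_N'<\lambda_N$ such that it is localized at each $\lambda_n$ and intermediate at each $\lambda_n'$.

Let $G_0$ be the set of real pairs $(E,\lambda)$ for which height $0$ is hyperbolic. Let $G_1$ be the set for which some height $\epsilon>0$ is hyperbolic with $\omega=1/2$. Both sets are open by (F2). For real $E$ and a hyperbolic height $\epsilon$, let $\psi$ be the solution at $z=i\epsilon$ that decays as $j\to-\infty$, and define the index
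\begin{equation}
\chi=\sgn\big(|\psi_0|^2-|\psi_{-1}|^2\big).
\end{equation}
Parts (a) and (b) of the next lemma are standard uses of (F1); compare Refs.~\cite{YT,Chang}.

\begin{lemma}\label{l:basic}
Let $E$ be real.

(a) If $\omega(E,\epsilon)\le1/2$ for some $\epsilon>0$, then $\gamma(E)\ge\ln(\lambda/2)+\epsilon/2$.

(b) If $\lambda<2$ and $(E,\lambda)\notin G_0\cup G_1$, then $E$ is subcritical.

(c) The index defines locally constant functions $\chi_0:G_0\to\{\pm1\}$ and $\chi_1:G_1\to\{\pm1\}$.
\end{lemma}

\begin{proof}
(a) Convexity gives $\gamma(E)\ge\gamma(E,\epsilon)-\epsilon/2$. Apply Eq.~\eqref{eq:herman}.

(b) The slope $\omega(E,0)$ is $0$, $1/2$ or $1$. Slope $1$ would give $\gamma(E)=\ln(\lambda/2)<0$, which is impossible. Slope $1/2$ would put $(E,\lambda)$ in $G_1$. So $\gamma$ is constant near $\epsilon=0$, and the constant is zero because $(E,\lambda)\notin G_0$.

(c) By Eq.~\eqref{eq:sym}, $\overline{V_j(i\epsilon)}=V_{-1-j}(i\epsilon)$. Hence $\overline{\psi_{-1-j}}$ solves the same equation and decays as $j\to+\infty$. Its Wronskian with $\psi$ is $|\psi_0|^2-|\psi_{-1}|^2$, which cannot vanish at a hyperbolic height. So $\chi$ is locally constant in $(E,\lambda,\epsilon)$. The hyperbolic heights of slope $1/2$ form an interval, so $\chi_1$ does not depend on which one is used.
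\end{proof}

\section{Multiple re-entrant localization}\label{s:main}

Throughout this section $\Delta=3\pi/4$ and $\N=\{0,1,2,\dots\}$. We put
\begin{equation}
h=16\pi\Big(\alpha-\frac18\Big),\qquad l=\lambda^2=3-s|h|,\qquad E_\pm=\frac{3\pm\sqrt5}{2}.
\end{equation}

\begin{theorem}\label{t:main}
Fix the sign of $h$. Let $c_\pm$ be the real constants in Eq.~\eqref{eq:c}, and let
\begin{equation}
\mathcal R=\{c_\pm+3k_0+2\sqrt{34}\,k_1:\ k_0,k_1\in\N\}.
\end{equation}
For all $K,\delta>0$ there is $h_0>0$ such that the following holds for every irrational $\alpha$ with $|h|<h_0$.

(i) If $s\le K$ and $\dist(s,\mathcal R)\ge\delta$, the chain is localized, and $\gamma(E)>1/16$ on $\Sigma$.

(ii) For each $s_*\in\mathcal R$ with $s_*\le K$, the window $|s-s_*|<\delta$ contains an open interval on which the chain is intermediate. If $\alpha$ is Diophantine, the chain has absolutely continuous spectrum there for every $\theta$.

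(iii) If $s\le K$, all subcritical energies lie within $\delta$ of the four points $E_\pm$ and $-E_\pm$.
\end{theorem}

The set $\mathcal R$ is infinite and discrete. Taking $K$ large and $\delta$ small, we see that \emph{the number of re-entrances tends to infinity as $\alpha\to1/8$}. This includes the noble frequencies $[0;8,n,1,1,1,\dots]$ as $n\to\infty$. Part (i) covers arbitrarily large $\lambda$, so the last transition tends to $\lambda=\sqrt3$.

\subsection{The commensurate chain}

Since $V_{j+8}(z)=V_j(z+h)$, the matrix $M(z)=T_7\cdots T_0$ is a cocycle over the slow rotation $z\mapsto z+h$. We first compute $D(z)=\tr M(z)$ at $h=0$, an analog of Chambers' formula~\cite{Chambers}.

At $h=0$ we have $V_{j+4}=-V_j$ and $(V_{-1},V_0,V_1,V_2)=(v,-v,w,-w)$, where $v=\lambda\sin z$ and $w=\lambda\cos z$. Put $t=E^2$, $u=vw$, $e_v=t-v^2-1$ and $e_w=t-w^2-1$. Then $T_2T_1T_0T_{-1}=A+B$, with
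\begin{equation}
A=\begin{pmatrix}e_ve_w-t+u&E(1-e_w)\\E(e_v-1)&1-t+u\end{pmatrix},\qquad
B=\begin{pmatrix}E(v-w)&w-e_wv\\v-e_vw&E(w-v)\end{pmatrix}.
\end{equation}
The next four sites give $A-B$. Since $\tr B=0$ and $\det A+\det B=1$,
\[
D=\tr A^2-\tr B^2=(\tr A)^2-2+4\det B .
\]
Let $\tau=t(l+4-t)$ and $X=e_ve_w-2t+1=2+l+u^2-\tau$. Then $\tr A=X+2u$ and $\det B=-l-2u^2-uX$. Hence $D=X^2-4u^2-4l-2$, that is,
\begin{equation}\label{eq:D}
D=Z^2-4\tau+2,\qquad Z=l-\tau+\frac{l^2}{4}\sin^22z .
\end{equation}

Write $Z=Y_0-Y$, with $Y=\frac{l^2}{8}\cos4z$ and $Y_0=l+\frac{l^2}{8}-\tau$. For real $z$, $Y$ fills $[-l^2/8,l^2/8]$. At the height
\begin{equation}
\epsilon(l)=\tfrac14\arccosh(1+16/l^2),
\end{equation}
$Y$ runs four times clockwise around an ellipse that meets the real axis at $\pm\rho$, where $\rho=2+l^2/8$. We abbreviate $\epsilon_0=0$ and $\epsilon_1=\epsilon(3)$. At height $\epsilon(l)$, the bound in Lemma~\ref{l:basic}(a) equals
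\begin{equation}\label{eq:gstar}
\gamma_*(l)=\frac18\ln\frac{l^2\big(l^2+16+\sqrt{32l^2+256}\big)}{256}.
\end{equation}
This function is increasing, and $\gamma_*(3)>0.066>1/16$.

We call the points $(\tau,l)=(1,3)$ the \emph{tips}. Their energies are $E_\pm$ and $-E_\pm$. There $\partial_E\tau=2E(7-2E^2)\ne0$, so $(\tau,l)$ are local analytic coordinates near each tip.

\begin{lemma}\label{l:frozen}
Let $E$ be real and $3\le l\le5$. Except at the tips, one of the following holds.

(A) $D\notin[-2,2]$ on the real line.

(B) $D\notin[-2,2]$ at height $\epsilon(l)$, and exactly one zero of $D$, as a polynomial in $Y$, lies inside the ellipse.

Case (B) holds for $l=3$ and $1<\tau\le5/4$. At a tip, $D(x+i\epsilon_\sigma)\in[-2,2]$ only for $x\in\frac\pi2\mathbb Z$, for both $\sigma=0$ and $\sigma=1$.
\end{lemma}

\begin{proof}
We have $D\in[-2,2]$ exactly when $Z^2\in[4\tau-4,4\tau]$. If $\tau\le1$, then $Z\ge l-\tau\ge2$ on the real line. So $Z^2>4\tau$ except at a tip, and (A) holds.

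If $\tau>1$, the condition says that $Y$ lies in one of the real intervals $Y_0\pm[2\sqrt{\tau-1},2\sqrt\tau]$. Each has length less than $2$ and contains one zero of $D$. If (A) fails, one interval meets $[-l^2/8,l^2/8]$ and therefore lies in $(-\rho,\rho)$.

The interval farther from the origin is at distance $R(\tau)=|Y_0|+2\sqrt{\tau-1}$ from it. With $\tau_0=l+l^2/8$, the function $R$ is concave on $[1,\tau_0]$ and increasing beyond. We have $R(1)=\rho+l-3\ge\rho$. Also $R(\tau_0)>\rho$, because this is equivalent to $4l-8>l^4/64$, which holds on $[3,5]$. So $R(\tau)>\rho$ for all $\tau>1$, and (B) follows.

For $l=3$ and $1<\tau\le5/4$, we have $D(0)=\tau^2-10\tau+11\in[1/16,2)$, so (A) fails. At a tip, $D\in[-2,2]$ means $Y\in[9/8,41/8]$. The two lines reach this interval only at $Y=9/8$ and $Y=25/8$, where $\cos4x=1$.
\end{proof}

\begin{lemma}\label{l:adiab}
If (A) holds at $(E_*,l_*)$, then height $0$ is hyperbolic for all $(E,l,h)$ near $(E_*,l_*,0)$. If (B) holds, then height $\epsilon(l_*)$ is hyperbolic there, with $\omega=1/2$.
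\end{lemma}

\begin{proof}
At $h=0$, the matrix $M$ has an analytic eigenvalue $\Lambda(z)$ with $|\Lambda|>1$ near the line in question. Cones around its two eigendirections remain invariant under small changes of the matrix and of the rotation. This gives hyperbolicity, and shows that $8\gamma(E,\epsilon)$ tends to the mean of $\ln|\Lambda(x+i\epsilon)|$ for all nearby heights $\epsilon$.

The slope of this mean is minus the winding number of $\Lambda$, which equals that of $D=\Lambda+\Lambda^{-1}$. In case (B) the winding number is $-4$. By convexity $\omega$ tends to $4/8$, and by (F1) it is eventually equal to $1/2$.
\end{proof}

\subsection{Harmonic levels at real and complex phase}

Fix a tip with energy $E_+$ or $E_-$, and fix $\sigma\in\{0,1\}$. Let $\eta=(-1)^\sigma$, so that $\eta D(i\epsilon_\sigma)=2$ at the tip. Put $z_n=z+nh$ and
\[
U_n=(P_n,Q_n)=\eta^n(\psi_{8n}+\psi_{8n-1},\ \psi_{8n}-\psi_{8n-1}).
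\]
Let $a,b,c,d$ be the entries of $\eta M$ in this basis, so that
\begin{equation}
P_{n+1}=a(z_n)P_n+b(z_n)Q_n,\qquad Q_{n+1}=c(z_n)P_n+d(z_n)Q_n .
\end{equation}
Exchanging the two components conjugates each $T_j$ to its inverse, and $V_{7-j}(z)=V_j(-z-h)$. The same exchange therefore conjugates $M(z)$ to $M(-z-h)^{-1}$. In the new basis this reads
\begin{equation}\label{eq:rev}
d(z)=a(-z-h),\qquad b(z)=b(-z-h),\qquad c(z)=c(-z-h).
\end{equation}

Consider the tip, with $h=0$ and $z=i\epsilon_\sigma$. By Eq.~\eqref{eq:rev}, $b$ and $c$ are real, $d=\bar a$ and $\operatorname{Re}a=1$. If $b=c=0$, then $M=\pm I$, and $\det M\equiv1$ would force $\partial_ED=0$. But $\partial_ED=-(2Z+4)\partial_E\tau\ne0$, since $Z$ is $2$ or $0$. Exchanging $P$ and $Q$ if necessary, we may therefore assume that the value $b_*$ of $b$ at this point is nonzero.

Eliminating $Q_n$ gives, for $z_n$ near $i\epsilon_\sigma$,
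\begin{equation}\label{eq:scalar}
\frac{P_{n+1}-P_n}{b(z_n)}-\frac{P_n-P_{n-1}}{b(z_{n-1})}=q(z_n)P_n,\qquad
q(z)=\frac{a(z)-1}{b(z)}+\frac{a(-z)-1}{b(-z)}.
\end{equation}
The function $q$ is analytic in $(z,E,l,h)$ and equals $(\eta D-2)/b$ at $h=0$. For real parameters,
\begin{equation}\label{eq:qreal}
q(i\epsilon_\sigma)=2\operatorname{Re}\frac{a(i\epsilon_\sigma)-1}{b(i\epsilon_\sigma)}.
\end{equation}
Hence $g_\sigma=b_*\,\partial_hq(i\epsilon_\sigma)$, evaluated at the tip and $h=0$, is real.

Let $p=|\tau-1|+|l-3|+|h|$. Expanding Eq.~\eqref{eq:D}, with $\sinh4\epsilon_1=4\sqrt{34}/9$, gives
\begin{equation}\label{eq:expand}
b_*\,q(i\epsilon_\sigma+x)=\kappa_\sigma^2x^2+\mu_\sigma+O(|x|^3+p|x|+p^2),
\end{equation}
where
\begin{equation}\label{eq:mu}
\begin{aligned}
\kappa_0&=6,&\qquad \mu_0&=4(l-3)-8(\tau-1)+g_0h,\\
\kappa_1&=2\sqrt{34},& \mu_1&=4(\tau-1)+g_1h .
\end{aligned}
\end{equation}
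So each line carries a harmonic well. We define its level number by
\begin{equation}
\nu_\sigma=-\frac12-\frac{\mu_\sigma}{2\kappa_\sigma|h|}.
\end{equation}
The energy drops out of $\mu_0+2\mu_1$, which gives
\begin{equation}\label{eq:c}
s=c_\pm+3\nu_0+2\sqrt{34}\,\nu_1,\qquad c_\pm=\frac32+\sqrt{34}+\frac{g_0+2g_1}{4}\sgn h .
\end{equation}
Here $g_0$ and $g_1$ are taken at $E_\pm$. Their numerical values are not needed.

\begin{lemma}\label{l:harm}
Consider a sequence with $h\to0$ and $(E,l)$ tending to the tip, where $E$ may be complex. Assume one of the following.

(a) $p=O(h)$ and $\nu_\sigma\to\nu\notin\N$.

(b) $h=o(p)$ and $\mu_\sigma/p$ tends to a positive number.

Then height $\epsilon_\sigma$ is eventually hyperbolic. In case (a) with $E$ real, its index is eventually $\chi=\sgn[b_*/\Gamma(-\nu)]$.
\end{lemma}

\begin{proof}
We pass to subsequences freely, and write $\kappa=\kappa_\sigma$.

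\emph{Step 1: hyperbolicity.} Suppose the height is not hyperbolic. By (F2) there is a nonzero bounded solution at some phase on the line. Moving the origin by two sites changes $z$ by $\pi/2+h/4$ and changes norms by a bounded factor. We may thus assume that $z=i\epsilon_\sigma+x$ with $|x|\le\pi/4+|h|$, that $\sup_n\|U_n\|=1$, and that $\|U_0\|$ is bounded away from zero.

If $x$ has a nonzero limit, then $U_n$ converges for each $n$ to a nonzero bounded orbit of a constant matrix. By Lemma~\ref{l:frozen}, that matrix has trace outside $[-2,2]$. This is impossible.

If $x\to0$, put $r=(x^2+p)^{1/2}$ and $\xi=rn$. Write Eq.~\eqref{eq:scalar} as
\begin{equation}\label{eq:system}
P_{n+1}-P_n=r\,b(z_n)\,\Pi_n,\qquad \Pi_n-\Pi_{n-1}=r\,\frac{q(z_n)}{r^2}\,P_n .
\end{equation}
Since $|h|\le r^2$, on bounded $\xi$ intervals we have $x+nh=O(r)$, $b\to b_*$ and $q=O(r^2)$. The second equation shows that $\Pi$ is uniformly Lipschitz in $\xi$. Because $P$ is bounded, summing the first equation over a unit interval shows that $\Pi$ is bounded as well. By the Arzel\`a-Ascoli theorem, $(P,b_*\Pi)\to(f,f')$ locally uniformly, where
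\begin{equation}\label{eq:limit}
f''=\big[\kappa^2(\xi_0+\beta\xi)^2+m\big]f,\qquad
(\xi_0,\beta,m)=\lim\Big(\frac xr,\frac h{r^2},\frac{\mu_\sigma}{r^2}\Big).
\end{equation}
The function $f$ is bounded on $\mathbb R$. It is nonzero, because
\begin{equation}\label{eq:Q}
Q_n=r\,\Pi_n-\frac{a(z_n)-1}{b(z_n)}P_n
\end{equation}
implies $\|U_0\|\le C|P_0|+o(1)$.

Suppose $\beta=0$. In case (a), $m=0$ and $\xi_0^2=1$. In case (b), $m$ is a positive multiple of $1-\xi_0^2\ge0$. In both cases the coefficient in Eq.~\eqref{eq:limit} is a positive constant, so no nonzero solution is bounded.

Suppose $\beta\ne0$, which can happen only in case (a). The substitution $y=\sqrt{2\kappa|\beta|}\,(\xi+\xi_0/\beta)$ gives Weber's equation, $f_{yy}=(y^2/4-\nu-1/2)f$. It has a nonzero bounded solution only for $\nu\in\N$. This contradiction proves hyperbolicity.

\emph{Step 2: the index.} Assume (a), with $E$ real. Take the solution at $z=i\epsilon_\sigma$ that decays at $-\infty$. Normalize it by $\max_{n\le0}\|U_n\|=1$, and let the maximum be attained at $n_0$.

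If $|n_0|\sqrt{|h|}\to\infty$, repeat Step 1 with the origin near $n_0$. Since $r\ge\sqrt{|h|}$, the end of the half-line recedes to infinity, and we reach the same contradiction. So $|n_0|\sqrt{|h|}$ is bounded.

Now use Eq.~\eqref{eq:system} with $r=\sqrt{|h|}$ on $\xi\le0$. The limit $f$ is a nonzero bounded solution of $f''=[\kappa^2\xi^2-\kappa(2\nu+1)]f$ on that half-line. Hence $f=C_0\mathcal D_\nu(-\sqrt{2\kappa}\,\xi)$ with $C_0\neq0$, where $\mathcal D_\nu$ is the parabolic cylinder function. It satisfies $\mathcal D_\nu(0)\mathcal D_\nu'(0)=-\sqrt{\pi/2}/\Gamma(-\nu)$~\cite{DLMF}.

By Eqs.~\eqref{eq:qreal} and \eqref{eq:Q},
\[
|\psi_0|^2-|\psi_{-1}|^2=\operatorname{Re}(\bar P_0Q_0)=r\operatorname{Re}(\bar P_0\Pi_0)-\tfrac12q(i\epsilon_\sigma)|P_0|^2 .
\]
The last term is $O(r^2)$. Therefore
\begin{equation}
\frac{|\psi_0|^2-|\psi_{-1}|^2}{r}\longrightarrow\frac{\operatorname{Re}[\overline{f(0)}f'(0)]}{b_*}=\frac{|C_0|^2\sqrt{\pi\kappa}}{b_*\,\Gamma(-\nu)} .\qedhere
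\end{equation}
\end{proof}

\begin{lemma}\label{l:slope}
In Lemma~\ref{l:harm} with $\sigma=1$ and $E$ real, eventually $\omega(E,\epsilon_1)=1/2$.
\end{lemma}

\begin{proof}
Keep $l$ and $h$ fixed, and deform the energy. In case (b), increase $\tau$ along the real axis to $5/4$. In case (a), first move $\nu_1$ straight to $\nu$, and then along a fixed path in $\mathbb C\setminus\N$ to $-1$. After that, increase $\tau$ to $5/4$.

Choose one point on each of these paths. A subsequence of the chosen points either satisfies (a) or (b), or converges to a point with $l=3$ and $1<\tau\le5/4$. By Lemmas~\ref{l:frozen}--\ref{l:harm}, height $\epsilon_1$ is eventually hyperbolic along that subsequence. As the choice was arbitrary, it is eventually hyperbolic on the entire path. By (F2), $\omega$ is constant along the path. At the endpoint it equals $1/2$ by Lemma~\ref{l:adiab}.
\end{proof}

\subsection{Localization between the windows}

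We prove parts (i) and (iii) of Theorem~\ref{t:main}. Take any sequence with $h\to0$, $s\le K$, $E\in\Sigma$ and $\gamma(E)\le1/16$. Equation~\eqref{eq:herman} gives $l<5$. So along a subsequence, $(E,l)\to(E_*,l_*)$ with $3\le l_*\le5$.

Suppose the limit is not a tip. Case (A) of Lemma~\ref{l:frozen} is excluded by Lemma~\ref{l:adiab}, because $E\in\Sigma$. In case (B), Lemmas~\ref{l:adiab} and \ref{l:basic}(a) give $\liminf\gamma(E)\ge\gamma_*(l_*)>1/16$, a contradiction. So the limit is a tip, which proves (iii). By symmetry we may take $E_*=E_\pm$.

Now assume also that $\dist(s,\mathcal R)\ge\delta$. Along a further subsequence, one of two cases occurs.

If $p=O(h)$, we may assume that $\nu_0$ and $\nu_1$ converge. By Eq.~\eqref{eq:c}, their limits cannot both lie in $\N$. So condition (a) of Lemma~\ref{l:harm} holds for some $\sigma$.

If $h=o(p)$, we may assume that $\mu_\sigma/p\to m_\sigma$. By Eq.~\eqref{eq:mu}, $m_0$ and $m_1$ are not both zero. Also $m_0+2m_1=\lim4(l-3)/p\ge0$, since $l-3\ge-K|h|$. So condition (b) holds for some $\sigma$.

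If $\sigma=0$, then $E\notin\Sigma$. If $\sigma=1$, Lemmas~\ref{l:slope} and \ref{l:basic}(a) give $\liminf\gamma(E)\ge\gamma_*(3)>1/16$. Both are contradictions. Thus $\gamma>1/16$ on $\Sigma$ for small $h$. Since $\gamma>0$ outside $\Sigma$, this proves (i).

\subsection{Return of the extended states}

We now prove (ii). Only finitely many points of $\mathcal R$ lie below $K$, so it is enough to treat one, say $s_*=c_\pm+3k_0+2\sqrt{34}\,k_1$. Fix $0<\delta'<\min(1/2,\delta/15)$. For small $h$, the pair $(\nu_0,\nu_1)$ gives coordinates on the real $(E,\lambda)$ plane near the tip $E_\pm$. Consider the square
\[
\mathcal B=\{|\nu_0-k_0|\le\delta',\ |\nu_1-k_1|\le\delta'\}.
\]
On $\mathcal B$ we have $p=O(h)$, $\lambda<2$ and $|s-s_*|<\delta$.

By Lemmas~\ref{l:harm} and \ref{l:slope} and compactness, the two sides $\nu_\sigma=k_\sigma\pm\delta'$ lie in $G_\sigma$ for small $h$. The function $1/\Gamma(-\nu)$ has a simple zero at $k_\sigma$, so $\chi_\sigma$ takes opposite values on these two sides. In particular, $\mathcal B\not\subset G_\sigma$. Define functions on $\mathcal B$ by
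\begin{equation}
F_\sigma=\chi_\sigma\,\dist(\,\cdot\,,\mathcal B\setminus G_\sigma)\ \text{ on }G_\sigma,\qquad F_\sigma=0\ \text{ elsewhere}.
\end{equation}
They are continuous by Lemma~\ref{l:basic}(c), and each has opposite signs on its own pair of sides. By the Poincar\'e-Miranda theorem, they have a common zero $(E',\lambda')\in\mathcal B$. This point lies in neither $G_0$ nor $G_1$. Hence $E'\in\Sigma$, and $E'$ is subcritical by Lemma~\ref{l:basic}(b).

By upper semicontinuity, $\omega(E,0)=0$ for $E$ in an open interval $I\ni E'$ and $\lambda$ near $\lambda'$. By (F1) and (F2), every energy in $\Sigma\cap I$ is then subcritical. The spectrum moves by at most $|\lambda-\lambda'|$, so $\Sigma\cap I\ne\emptyset$ for an open interval of strengths.

Energies with $\gamma>0$ are present as well. An energy with $\tau=5/4$ and $l=3$ has $D(0)=1/16$, so it lies in the spectrum of the periodic chain at $z=0$. By strong convergence of the operators, it is a limit of points of $\Sigma$ as $h\to0$. It is not a tip, so these points have $\gamma>1/16$ by the preceding subsection. The chain is therefore intermediate.

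Finally, let $\alpha$ be Diophantine. The function $\mathcal N$ is continuous and nonconstant on $I$, and it takes only countably many values on gaps. By (F3), there is a set $S\subset\Sigma\cap I$ such that $\mathcal N(S)$ has positive measure and, at each $E\in S$, the transfer matrices at real phase are uniformly bounded.

For $E\in S$, this bound gives $\gamma(E+iy)\le C_Ey$ for $y>0$. The Thouless formula gives
\[
\gamma(E+iy)-\gamma(E)\ge\tfrac12(\ln2)\,[\mathcal N(E+y)-\mathcal N(E-y)] .
\]
So $\mathcal N$ is Lipschitz at each point of $S$, and $S$ cannot have measure zero. Bounded solutions on a set of energies of positive measure imply absolutely continuous spectrum~\cite{SimonBdd}. This holds for every $\theta$, and completes the proof of Theorem~\ref{t:main}.

\section{Other phase shifts and frequencies}\label{s:other}

The exact value $\Delta=3\pi/4$ simplifies Eq.~\eqref{eq:D}, but the effect does not depend on it.

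\begin{theorem}\label{t:open}
For every $\Delta$ in some open interval containing $3\pi/4$, the number of re-entrances tends to infinity as $\alpha\to1/8$ through irrational values.
\end{theorem}

\begin{proof}
At $h=0$ and any $\Delta$, Eq.~\eqref{eq:sym} shows that $D$ is even and $\pi/2$-periodic in $z$. Its highest harmonic is $2(\lambda/2)^8\cos8z$. So we can still write
\[
D=(Y_0-Y)^2-4\tau+2,
\]
where $Y_0$ and $\tau$ are now defined by this identity and are analytic in $(E,l,\Delta)$. Put $\zeta=Y_0-\rho$. At $\Delta=3\pi/4$ we have $l=2+\tau+\zeta$.

By the implicit function theorem, the equations $\tau=1$, $\zeta=0$ define tips $(E_\pm(\Delta),l_\pm(\Delta))$ and their mirror images under $E\to-E$. In small neighborhoods of the original tips, independent of $\Delta$, the pair $(\tau,\zeta)$ gives coordinates in which $\partial_\tau l$ and $\partial_\zeta l$ are close to $1$. Let $l_*=\max l_\pm(\Delta)$.

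We claim that, at $l=l_*$, (A) or (B) holds at every energy except the tips with $l_\pm=l_*$. Outside the neighborhoods this follows from Lemma~\ref{l:frozen}, because both conditions are open and only a compact range of $E$ matters. Inside them we use $l_*\ge l_\pm$.

If $\tau\le1$, this inequality gives $\zeta\ge0$, with equality only at the tip. Since $Y_0-Y\ge2+\zeta$ on the real line, (A) holds. If $\tau>1$, it gives $\zeta\ge-2(\tau-1)$. Then $R=\rho+\zeta+2\sqrt{\tau-1}>\rho$, and (A) or (B) follows as before. On the curve $l=l_*$ through a tip, $D(0)$ is slightly below $2$ when $\tau$ is slightly above $1$. So (B) holds there, which supplies the endpoint of the path in Lemma~\ref{l:slope}.

At a tip, $D=(\rho-Y)^2-2$. The lines at heights $0$ and $\epsilon(l_*)$ therefore touch $[-2,2]$ as in Lemma~\ref{l:frozen}. Equation~\eqref{eq:expand} holds with $p=|\tau-1|+|l-l_*|+|h|$ and
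\[
\kappa_0=2l_*,\quad \kappa_1=2\sqrt{2l_*^2+16},\quad \mu_0=4\zeta-4(\tau-1)+g_0h,\quad \mu_1=4(\tau-1)+g_1h .
\]
To first order, $l-l_*$ is a combination of $\mu_0$ and $\mu_1$ with positive coefficients, plus a multiple of $h$. So Eq.~\eqref{eq:c} becomes $(l_*-l)/|h|=c+w_0\nu_0+w_1\nu_1+o(1)$ with $w_0,w_1>0$. Also $\gamma_*(l_*)>1/16$ by continuity. The proof of Theorem~\ref{t:main} now applies on every bounded range of $(l_*-l)/|h|$, with $\mathcal R$ replaced by the union of the sets $c+w_0\N+w_1\N$ over the tips with $l_\pm=l_*$. This set is again infinite and discrete.
\end{proof}

Up to a change of $\theta$ and a translation, the model is unchanged when $(\alpha,\Delta)$ is replaced by $(-\alpha,-\Delta)$, $(\alpha,-\Delta)$ or $(\alpha+\frac12,\Delta+\pi)$. Both theorems therefore also hold near $(\alpha,\Delta)=(7/8,3\pi/4)$, $(3/8,\pi/4)$ and $(5/8,\pi/4)$.

\section{Conclusion}\label{s:end}

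We have proved that the phase-shift AAH chain can leave and re-enter the localized phase any number of times as its potential strength grows. The mechanism involves two harmonic wells. A level of the well at real phase places an energy in the spectrum. A level of the well at complex phase removes the branch of the Lyapunov exponent that would keep that energy localized. Extended states return whenever two such levels coincide. They appear only near four energies, so they form a small fraction of all states.

The theorems are asymptotic. They give no explicit value of $h_0$ and no lower bound on the window widths, and they do not cover the golden-mean frequency simulated in Ref.~\cite{LiLi}. Localization has been established through the Lyapunov exponent, with the spectral consequences listed in Sec.~\ref{s:model}; we have not proved pure point spectrum on the whole line. Whether a single frequency can give infinitely many re-entrances in this model remains open.

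\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{Abrahams} E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. \textbf{42}, 673 (1979).
\bibitem{Harper} P. G. Harper, Proc. Phys. Soc. A \textbf{68}, 874 (1955).
\bibitem{AA} S. Aubry and G. Andr\'e, Ann. Israel Phys. Soc. \textbf{3}, 133 (1980).
\bibitem{Jito} S. Jitomirskaya, Ann. Math. \textbf{150}, 1159 (1999).
\bibitem{GPD} S. Ganeshan, J. H. Pixley, and S. Das Sarma, Phys. Rev. Lett. \textbf{114}, 146601 (2015).
\bibitem{Mosaic} Y. Wang \emph{et al.}, Phys. Rev. Lett. \textbf{125}, 196604 (2020).
\bibitem{Avila} A. Avila, Global theory of one-frequency Schr\"odinger operators, Acta Math. \textbf{215}, 1 (2015).
\bibitem{Goblot} V. Goblot \emph{et al.}, Nat. Phys. \textbf{16}, 832 (2020).
\bibitem{Roy} S. Roy, T. Mishra, B. Tanatar, and S. Basu, Phys. Rev. Lett. \textbf{126}, 106803 (2021).
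\bibitem{Padhan} A. Padhan, M. K. Giri, S. Mondal, and T. Mishra, Phys. Rev. B \textbf{105}, L220201 (2022).
\bibitem{LiLi} S.-Z. Li and Z. Li, The multiple re-entrant localization in a phase-shift quasiperiodic chain, arXiv:2305.12321.
\bibitem{YT} T. Yildiz and B. Tanatar, Analytical treatment of reentrant localization via Lyapunov branch structure, arXiv:2611.18009.
\bibitem{Spacer} X. Wang, P.-J. Chang, D. Ruan, and G.-L. Long, Critical--localized reentry under periodic spacer control, arXiv:2611.23796.
\bibitem{Chang} P.-J. Chang, Q. Lu, W. Yang, D. Ruan, and G.-L. Long, Microscopic mechanism and control of reentrant localization, arXiv:2610.39961.
\bibitem{Wilkinson} M. Wilkinson, Proc. R. Soc. Lond. A \textbf{391}, 305 (1984).
\bibitem{FK} A. Fedotov and F. Klopp, Commun. Math. Phys. \textbf{227}, 1 (2002).
\bibitem{Goncalves} M. Gon\c{c}alves, B. Amorim, E. V. Castro, and P. Ribeiro, Renormalization-group theory of 1D quasiperiodic lattice models with commensurate approximants, arXiv:2206.13549.
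\bibitem{Garg} A. Garg, Europhys. Lett. \textbf{22}, 205 (1993).
\bibitem{DFLY} D. Damanik, J. Fillman, M. Lukic, and W. Yessen, Discrete Contin. Dyn. Syst. Ser. S \textbf{9}, 1009 (2016).
\bibitem{Johnson} R. A. Johnson, J. Differential Equations \textbf{61}, 54 (1986).
\bibitem{ARC} A. Avila, KAM, Lyapunov exponents, and the spectral dichotomy for typical one-frequency Schr\"odinger operators, arXiv:2307.11071.
\bibitem{Eliasson} L. H. Eliasson, Commun. Math. Phys. \textbf{146}, 447 (1992).
\bibitem{AJ} A. Avila and S. Jitomirskaya, Almost localization and almost reducibility, J. Eur. Math. Soc. \textbf{12}, 93 (2010).
\bibitem{Herman} M. R. Herman, Comment. Math. Helv. \textbf{58}, 453 (1983).
\bibitem{LastSimon} Y. Last and B. Simon, Invent. Math. \textbf{135}, 329 (1999).
\bibitem{Kotani} S. Kotani, Contemp. Math. \textbf{50}, 277 (1986); B. Simon and T. Wolff, Commun. Pure Appl. Math. \textbf{39}, 75 (1986).
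\bibitem{Chambers} W. G. Chambers, Phys. Rev. \textbf{140}, A135 (1965).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Sec.~12.2, together with the duplication formula for $\Gamma$.
\bibitem{SimonBdd} B. Simon, Proc. Amer. Math. Soc. \textbf{124}, 3361 (1996).
\end{thebibliography}

\end{document}
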